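\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cals}{\mathcal S}
\newcommand{\calf}{\mathcal F}
\newcommand{\frs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\diff}{Diff}

\begin{document}

\title{Symplectic mapping class groups of products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the product of a $2$-torus and a closed surface of genus $2$, with a product symplectic form giving the two factors equal area. We prove that the smoothly trivial symplectic mapping class group of $X$ maps onto a free abelian group of infinite rank. When the second factor has genus $g>2$, the same is true of the kernel of $\pi_{2g-4}\symp(X)\to\pi_{2g-4}\diff(X)$.
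\end{abstract}

\maketitle

\section{Main result}\label{main}
For a closed symplectic $4$-manifold $(X,\omega)$ and $i\ge 0$, put
\[
K_i(X,\omega)=\ker\left[\pi_i\symp(X,\omega)\to\pi_i\diff(X)\right].
\]
The group $K=K_0$ is the smoothly trivial symplectic mapping class group. It is infinitely generated for certain $K3$ surfaces \cite{SS,Sm2,ME} and, by a theorem of Smirnov \cite{Sm3}, for one-point blowups of irrational $4$-tori. The mapping classes in these examples are attached to spheres of square $-2$ or to tori of square $-1$. We show that $K$ can be infinitely generated when there are no such surfaces, and that this already happens for a product of two Riemann surfaces.

Let $T=\rr^2/\zz^2$, let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $X=T\times\Sigma$. A product form on $X$ is the sum of positive area forms on the two factors. Its \emph{ratio} is the area of $\Sigma$ divided by the area of $T$.

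\begin{theorem}\label{t:A}
Let $g=2$, and let $\omega$ be a product form whose ratio is an integer. Then $K(X,\omega)$ maps onto a free abelian group of infinite rank. In particular, $X$ has symplectomorphisms that are smoothly, but not symplectically, isotopic to the identity.
\end{theorem}

Here $X$ is an aspherical projective surface, and $\omega$ may be taken integral. Since $\pi_2(X)=0$, there are no Dehn twists \cite{Sei}. Since the intersection form is even, there are no elliptic twists \cite{ShSm}. As far as we know, $K$ was not previously known to be non-trivial for any closed aspherical $4$-manifold. Theorem \ref{t:A} is a special case of the following result.

\begin{theorem}\label{t:B}
For all integers $g\ge2$ and $\nu\ge1$ there is $t_0>0$ with the following property. If $\omega$ is a product form on $T\times\Sigma$ with ratio in $(\nu-t_0,\nu]$, then $K_{2g-4}(X,\omega)$ maps onto a free abelian group of infinite rank.
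\end{theorem}

Set $n=2g-3$, and let $S_\omega$ be the space of symplectic forms isotopic to $\omega$. Moser's fibration $\diff_0(X)\to S_\omega$ gives
\begin{equation}\label{moser}
K_{n-1}(X,\omega)\cong\pi_n(S_\omega)/\pi_n\diff_0(X).
\end{equation}
The proof has two steps.

\begin{enumerate}[leftmargin=1cm,label=\Roman*.]
\item Let $A$ be the class of the graph of a map $\Sigma\to T$, and suppose that $\omega\cdot A\le0$. Given an $n$-sphere of symplectic forms, we blow up $X$ at a point which runs over a fiber $T\times\{p_0\}$, and count Seiberg--Witten solutions in the resulting family. This defines a homomorphism $q_A\colon K_{n-1}(X,\omega)\to\zz$.
\item A symplectic immersion of the plane into $H^1(\Sigma;\rr)$, linear at infinity, determines a symplectic form on $X$ for which $A$ has zero area. We write down an $n$-sphere of such immersions and show that $q_A=\pm1$ on the corresponding sphere of forms. These forms are far from product forms, but a Liouville flow lets us move the sphere into $S_\omega$.
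\end{enumerate}

Step I builds on Kronheimer's invariant \cite{Kr} and on two ideas from \cite{Sm2,Sm3}: comparing a spin$^\cc$ structure with its conjugate in order to kill $\pi_*\diff$, and using inflation to make the comparison possible. From \cite{Sm3} we also take the idea of blowing up a ball whose capacity exceeds the area of a curve. The mapping classes in \cite{Sm2,Sm3} are monodromies of K\"ahler families. Ours are constructed differently, and K\"ahler geometry enters only in an auxiliary count. The forms of Step II are coupling forms of symplectic connections \cite{GLS}. The sphere of immersions is predicted by Gromov's $h$-principle \cite[\S\,3.4.2]{Gr}, but we give a formula for it.

For comparison, $K$ is trivial for $T\times S^2$ by work of McDuff \cite{McD}; see also \cite{ShSm}. Li, Li and Wu \cite{LLW} show that Dehn twists generate the symplectic Torelli group of a rational surface with $c_1\cdot\omega>0$. Du \cite{Du} detects smoothly trivial boundary twists on manifolds with concave boundary, and Auroux and Smith \cite{AS} find large groups $K$ in higher dimensions. Lou and Zhang \cite{LZ} construct non-isotopic cohomologous forms on $T^4$ from exotic diffeomorphisms; this concerns the cokernel of $\pi_0\symp\to\pi_0\diff$ rather than its kernel. We do not know whether Theorem \ref{t:A} holds for every ratio, and our method does not apply to $T^4$.

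\section{Inflation}\label{inflation}
We identify homology with cohomology by Poincar\'e duality. Let $F$ be the class of $T\times\{\mathrm{pt}\}$, and let $\cals$ be the space of symplectic forms on $X$ that can be joined to a product form by a path of symplectic forms, not necessarily cohomologous. Every form in $\cals$ has canonical class $K_X=(2g-2)F$. We have $b^+(X)=2g+1$.

A \emph{section class} is the class $A$ of the graph of a smooth map $\Sigma\to T$. It satisfies
\[
A\cdot A=0,\qquad A\cdot F=1,\qquad A\cdot K_X=2g-2 .
\]
Fix such a class. We need two known results.

\begin{theorem}[Taubes, \cite{T2}]\label{t:canonical}
Let $J$ be compatible with a symplectic form on a closed $4$-manifold with $b^+>1$ and $K_X\neq0$. Then $K_X=\sum m_i[C_i]$, where the $C_i$ are distinct irreducible $J$-holomorphic curves and the $m_i$ are positive integers.
\end{theorem}

\begin{theorem}[McDuff, \cite{McD}; see {\cite[Lemma 1.1]{CPP}}]\label{t:inflation}
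Suppose that $\omega$ tames $J$ and that $C$ is an embedded $J$-holomorphic curve of square zero. Then for each $t\ge0$ the class $[\omega]+t[C]$ contains a symplectic form taming $J$.
\end{theorem}

Theorem \ref{t:canonical} shows that $\omega\cdot F>0$ for all $\omega\in\cals$. Let $\{\omega_b\}$ be a smooth family in $\cals$ over a compact manifold $B$. An \emph{inflation} of this family is a smooth family of pairs $(J_b,\omega^-_b)$ such that $J_b$ is compatible with $\omega_b$, the symplectic form $\omega_b^-$ tames $J_b$, and
\begin{equation}\label{minus}
\omega_b^-\cdot(K_X-A)<0 .
\end{equation}
The forms $(1-t)\omega_b+t\omega_b^-$, $t\in[0,1]$, all tame $J_b$, so they lie in $\cals$.

\begin{lemma}\label{l:inflation}
Every family has an inflation, and an inflation given over $\partial B$ extends over $B$.
\end{lemma}
\begin{proof}
Choose or extend $J_b$, using the contractibility of the space of compatible almost-complex structures. The conditions on $\omega_b^-$ are convex, and they are open in $b$. By a partition of unity it suffices to treat a single pair $(\omega,J)$.

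Write $K_X=\sum m_i[C_i]$. As $\pi_2(X)=0$, no $C_i$ is rational, and adjunction gives $C_i^2+K_X\cdot C_i\ge0$. If $C_i^2<0$, this shows that $K_X\cdot C_i>0$. If $C_i^2\ge0$, then $K_X\cdot C_i\ge0$ by positivity of intersections. Since $K_X^2=0$, we conclude that $K_X\cdot C_i=0$ and $C_i^2\ge0$ for all $i$. It follows that $C_i\cdot C_j=0$ for all $i,j$. By adjunction, the $C_i$ are embedded tori.

Applying Theorem \ref{t:inflation} to each of them, we find a form taming $J$ in the class $[\omega]+tK_X$, for any $t\ge0$. For large $t$ it satisfies \eqref{minus}, because $K_X\cdot(K_X-A)=2-2g<0$.
\end{proof}

\section{Family Seiberg--Witten invariants of blowups}\label{sw}
We refer to \cite{Nic} for the Seiberg--Witten equations and to \cite{LL} for families.

Consider a smooth family of forms $\omega_b\in\cals$ and points $p_b\in X$ over a compact manifold $B$. Choose a smooth family of symplectic balls centered at $p_b$, of capacities $\lambda_b$, each parametrized up to $U(2)$. Blowing them up gives a bundle over $B$ with fiber $\tilde X=X\#\overline{\cc\mathbb P}{}^2$ and fiberwise symplectic forms $\tilde\omega_b$ in the classes $[\omega_b]-\lambda_be$, where $e$ is the exceptional class. We call this a \emph{blowup} of the family.

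We use the following standard facts; see \cite[\S\,7.1]{MS}. Blowups with small $\lambda_b$ always exist. Any two blowups become deformation equivalent once the balls are shrunk. A blowup given over $\partial B$ extends over $B$.

Let $\frs$ be the canonical spin$^\cc$ structure of $\tilde\omega_b$ twisted by the line bundle with Chern class $A-e$. The canonical class of $\tilde X$ is $K_X+e$, so the expected dimension of the moduli space on one fiber is
\begin{equation}\label{index}
(A-e)^2-(K_X+e)\cdot(A-e)=-2g .
\end{equation}
The conjugate of $\frs$ is the twist by $K_X-A+2e$. Family moduli spaces depend only on the fiberwise isomorphism class of $\frs$; see \cite[\S\,2.2]{Ba} or \cite[\S\,3]{Sm3}.

Choose fiberwise metrics compatible with $\tilde\omega_b$. Let $A_0$ be the canonical connection on the anticanonical bundle, and consider the perturbations
\[
\eta^+=-iF^+_{A_0}-r\,\tilde\omega_b,\qquad \eta^-=-\eta^+ .
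\]
The first is Taubes's. Under conjugation, solutions for $(\frs,\eta^-)$ correspond to solutions for the conjugate structure with the perturbation $\eta^+$. We will use two conditions on a fiber:
\[
(+)\quad\tilde\omega_b\cdot(A-e)<0,\qquad\qquad(-)\quad\tilde\omega_b\cdot(K_X-A+2e)<0 .
\]

\begin{theorem}[Taubes, \cite{T1}; see {\cite[Theorem 3.3.29]{Nic}}]\label{t:taubes}
Let $r$ be large. If $(+)$ holds on a compact family, then no fiber of that family has a solution for $(\frs,\eta^+)$. If $(-)$ holds on it, then no fiber has a solution for $(\frs,\eta^-)$.
\end{theorem}

Our families will have dimension $2g=b^+-1$, so we must specify a chamber. The set of non-zero classes $a\in H^2(X;\rr)$ with $a^2\ge0$ is homotopy equivalent to $S^{2g}$. Fix a path $a_t$ in this set from $a_0=F$ to $a_1=-F$; it is unique up to homotopy.

Given a metric on $\tilde X$, call a perturbation $\eta$ \emph{$t$-admissible} if the self-dual harmonic part of $\eta+2\pi c_1(\frs)$ pairs negatively with $a_t$. The self-dual part of $a_t$ is never zero. Hence the $t$-admissible perturbations form a non-empty convex set. They admit no reducible solutions. For large $r$, the perturbation $\eta^+$ is $0$-admissible and $\eta^-$ is $1$-admissible, because $\tilde\omega_b\cdot F>0$.

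Now let $B$ be oriented of dimension $2g$, with $\partial B=\partial_+B\sqcup\partial_-B$. Suppose that we have a blowup over $B$ satisfying $(+)$ on $\partial_+B$ and $(-)$ on $\partial_-B$. Choose $\tau\colon B\to[0,1]$ equal to $0$ on $\partial_+B$ and to $1$ on $\partial_-B$. Over $\partial_\pm B$ take the perturbation $\eta^\pm$ with $r$ large. Extend the metrics and perturbations generically over $B$, keeping the perturbation at $b$ $\tau(b)$-admissible.

By \eqref{index} and Theorem \ref{t:taubes}, the family moduli space is a finite set. A homology orientation of $X$ orients it, and we let
\[
N(B)\in\zz
\]
be its signed count. This number has two properties.
\begin{enumerate}[leftmargin=1.3cm,label=(N\arabic*)]
\item\label{N1} It is independent of the choices. It is also unchanged by a cobordism of blowups, provided that $(+)$ holds on the induced cobordism of $\partial_+B$ and $(-)$ holds on that of $\partial_-B$.
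\item\label{N2} It vanishes if the blowup is pulled back, by a map preserving $\partial_\pm$, from a blowup satisfying the same boundary conditions over a manifold of dimension less than $2g$.
\end{enumerate}
For \ref{N1}, admissible data extend over the cobordism by convexity, and the resulting one-dimensional moduli space avoids the sides by Theorem \ref{t:taubes}. For \ref{N2}, generic admissible data over the smaller base have no solutions by \eqref{index}, and we pull them back.

\section{The homomorphism $q$}\label{q-map}
Fix $p_0\in\Sigma$, and let $\cals_A=\{\omega\in\cals\mid\omega\cdot A\le0\}$. Let $\ell=\{\omega_c\}_{c\in S^n}$ be a sphere in $\cals_A$, and choose an inflation of it. Over the $2g$-dimensional manifold
\[
B_\ell=S^n\times T\times[0,1]
\]
consider the family which assigns to $(c,z,t)$ the form $(1-t)\omega_c+t\omega_c^-$ and the point $(z,p_0)$. A small blowup of this family satisfies $(+)$ at $t=0$, and it satisfies $(-)$ at $t=1$ by \eqref{minus}. Define
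\[
q_A(\ell)=N(B_\ell).
\]
By Lemma \ref{l:inflation} and \ref{N1}, this number depends only on the oriented bordism class of $\ell$ in $\cals_A$. In particular, it is invariant under free homotopy in $\cals_A$, and it gives a homomorphism $\pi_n(S_\omega)\to\zz$ for every $\omega\in\cals_A$.

The definition is natural. If a diffeomorphism $\Phi$ preserves $\cals$ and permutes the oriented fibers $T\times\{p\}$, then
\begin{equation}\label{natural}
q_{\Phi^*A}(\Phi^*\ell)=\pm q_A(\ell).
\end{equation}

\begin{lemma}\label{l:diff}
Let $\omega\in\cals_A$, and let $\{f_c\}_{c\in S^n}$ be a sphere in $\diff_0(X)$. Then $q_A(\{f_c^*\omega\})=0$. Hence $q_A$ descends to a homomorphism $K_{n-1}(X,\omega)\to\zz$.
\end{lemma}
\begin{proof}
Choose an inflation $(J,\omega^-)$ of the single form $\omega$, and use $(f_c^*J,f_c^*\omega^-)$ as an inflation of the sphere. Over $X\times[0,1]$ consider the family which assigns to $(p,t)$ the form $(1-t)\omega+t\omega^-$ and the point $p$. The maps $f_c$ identify the family over $B_\ell$ with the pullback of this one under $E\times\mathrm{id}$, where
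\[
E\colon S^n\times T\to X,\qquad E(c,z)=f_c(z,p_0).
\]
We claim that the image of $E$ on fundamental groups lies in $\pi_1(T)$, which is the center of $\pi_1(X)$. For $\pi_1(T)$ itself this holds because $f_c$ is isotopic to the identity. If $n=1$, the remaining generator maps to the trace of a loop of diffeomorphisms, and such a trace is central.

Since $X$ is aspherical, $E$ is homotopic to a map into $T\times\{p_0\}$. By \ref{N1}, we may therefore assume that the blowup is pulled back from $T\times[0,1]$. As $3<2g$, property \ref{N2} applies. The last assertion follows from \eqref{moser}.
\end{proof}

Let $D$ be the disk bounded by $S^n$.

\begin{lemma}\label{l:disk}
Suppose that a sphere $\ell$ in $\cals_A$ extends to a map $D\to\cals$. Over $D\times T$, take a small blowup at the points $(z,p_0)$, and let $\partial_+$ be the whole boundary. Then $q_A(\ell)=\pm N(D\times T)$.
\end{lemma}
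\begin{proof}
Extend the inflation over $D$, and form a small blowup over $D\times T\times[0,1]$ as above. Choose generic $t$-admissible data which equal $\eta^+$ over $S^n\times T\times\{0\}$ and $\eta^-$ over $D\times T\times\{1\}$. Condition $(-)$ holds on the whole of the latter face, so that face carries no solutions. The moduli space is then a cobordism between the solutions over $B_\ell$ and those over $D\times T\times\{0\}$.
\end{proof}

\section{Symplectic connections}\label{connections}
Write $z=x+iy$ for the coordinate on $\rr^2$. Let $H\colon\rr^2\to\Omega^1(\Sigma)$ be a smooth map which is the sum of a $\zz^2$-periodic map and a linear map with values in closed forms. We regard $H$ as a $1$-form on $\rr^2\times\Sigma$; then $dH$ descends to $X$. For $\rho\in\Omega^2(\Sigma)$, set
\begin{equation}\label{coupling}
\Omega(H,\rho)=dx\wedge dy+dH+\rho=(dx-H_y)\wedge(dy+H_x)+R,
\end{equation}
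where the subscripts are partial derivatives and
\[
R=\rho+d_\Sigma H-H_x\wedge H_y .
\]
This form is symplectic if $R(z)$ is a positive area form on $\Sigma$ for every $z$. Let $\calf$ be the space of pairs $(H,\rho)$ with this property. It is weakly contractible: $H$ ranges over a vector space, and for each $H$ the allowed $\rho$ form a non-empty open convex set. Since $\calf$ contains the product forms, all the forms it defines lie in $\cals$.

Fix a closed disk $U\subset\Sigma$ centered at $p_0$. Fix a space $V$ of closed $1$-forms which vanish on $U$, mapping isomorphically onto $H^1(\Sigma;\rr)$. Give $V$ the symplectic form
\[
\Lambda(\gamma,\gamma')=-\int_\Sigma\gamma\wedge\gamma' .
\]
A \emph{datum} is a triple $(h,\rho,\sigma)$. Here $h\colon\rr^2\to V$ is the sum of a linear map and a periodic map, $\rho$ is a $2$-form on $\Sigma$, and $\sigma$ is an area form of total area $1$. We require that
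\begin{equation}\label{datum}
m(z):=\int_\Sigma\rho+\Lambda(h_x,h_y)>0\quad\text{for all }z .
\end{equation}
When $\int\rho=0$, this says that $h$ is a symplectic immersion.

Fix a continuous linear right inverse $G$ of $d$, defined on the $2$-forms with zero integral. Put
\[
k(z)=G\big(m(z)\sigma-\rho+h_x\wedge h_y\big),\qquad
\Omega^\eps(h,\rho,\sigma)=\Omega(\eps h+\eps^2k,\ \eps^2\rho).
\]
The argument of $G$ has zero integral by the definition of $m$.

\begin{lemma}\label{l:adiabatic}
For a compact family of data and all small $\eps>0$, the forms $\Omega^\eps$ lie in $\calf$. If $h$ is affine on a disk $D'\subset\rr^2$, then $\Omega^\eps=dx\wedge dy+\eps^2m\sigma$ on $D'\times U$, with $m$ constant there.
\end{lemma}
\begin{proof}
Since $d_\Sigma h=0$, we have
\[
R=\eps^2(\rho+d_\Sigma k-h_x\wedge h_y)+O(\eps^3)=\eps^2m\sigma+O(\eps^3).
\]
Where $h$ is affine, $k$ is independent of $z$ and the error term is absent. Finally, $h_x$ and $h_y$ vanish on $U$.
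\end{proof}

\section{A sphere of immersions}\label{immersions}
Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $V$ representing an integral symplectic basis of $H^1(\Sigma;\zz)$, with $\int\gamma_{2i-1}\wedge\gamma_{2i}=1$. Put
\begin{equation}\label{flux}
\alpha=\gamma_1,\qquad\beta=-\nu\gamma_2,\qquad h^0(z)=x\beta-y\alpha .
\end{equation}
Then $\Lambda(h^0_x,h^0_y)=\nu$. So we may identify $(V,\Lambda/\nu)$ with the standard $\cc^{g-1}\times\cc$ in such a way that $h^0(z)=(zc_0,0)$ for a unit vector $c_0$. We regard $S^n$ as the unit sphere of $\cc^{g-1}$.

Let $\mathcal V=\{(\gamma,\gamma')\in V^2\mid\Lambda(\gamma,\gamma')>0\}$. For a map $h\colon\cc\to\cc^g$ we have
\[
\Lambda(h_x,h_y)=\nu\,\mathrm{Jac}(h),\qquad\mathrm{Jac}(h):=|\partial_zh|^2-|\partial_{\bar z}h|^2 .
\]
Hence $(h_x,h_y)\mapsto\partial_zh$ is a homotopy equivalence $\mathcal V\to\cc^g\setminus0$, and a map $S^n\times T\to\mathcal V$ has a degree.

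Call $h\colon\cc\to V$ \emph{standard at infinity} if $h=h^0$ for $|z|\ge1/4$. We use the same letter for the map which agrees with $h$ on the square $|x|,|y|\le1/2$ and differs from $h^0$ by a periodic map.

\begin{lemma}\label{l:sphere}
There is a smooth family $\{h^c\}_{c\in S^n}$ of symplectic immersions, standard at infinity, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $(h^c_x,h^c_y)\colon S^n\times T\to\mathcal V$ has degree $\pm1$.
\item $h^{c_0}$ is joined to $h^0$ by a path of symplectic immersions, standard at infinity.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct maps equal to $h^0$ for $r=|z|\ge3$; replacing $h(z)$ by $h(12z)/12$ then gives the lemma. Choose smooth functions $\chi_0,\chi_1,\chi_2\colon[0,\infty)\to[0,1]$ as follows:
\begin{itemize}
\item $\chi_0$ is non-decreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$;
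\item $\chi_1$ equals $1$ near $0$ and is supported in $[0,1)$;
\item $\chi_2$ equals $1$ on $[0,2]$ and is supported in $[0,3)$.
\end{itemize}
For $0<\delta_1\ll\delta_2\ll1$, put
\[
h^c(z)=\big(\chi_0(r)\,z\,c_0+\delta_1\chi_1(r)\,z\,c,\ \ \delta_2\chi_2(r)\,z^2\big).
\]
The quantity $\mathrm{Jac}$ is additive over the two components. For a real function $\psi$,
\begin{equation}\label{radial}
\mathrm{Jac}(\psi(r)z)=\frac{(r^2\psi^2)'}{2r},\qquad\partial_z(\psi(r)z)=\psi+\frac{r\psi'}2 .
\end{equation}
For $r\ge2$ we get $\mathrm{Jac}(h^c)=1+O(\delta_2^2)$. For $1\le r\le2$ we get $\mathrm{Jac}(h^c)\ge4\delta_2^2r^2$. For $r\le1$ we get
\[
\mathrm{Jac}(h^c)=\delta_1^2\chi_1(\chi_1+r\chi_1')+4\delta_2^2r^2 .
\]
The first term is positive near $r=0$, and elsewhere the second term dominates it. So each $h^c$ is a symplectic immersion.

For (a), we find the points where $\partial_zh^c$ is a positive multiple of $(-c_0,0)$. For $r\ge1$, its first component is a non-negative multiple of $c_0$ by \eqref{radial}. For $r<1$, its second component is $2\delta_2z$. Hence the only such point is $(c,z)=(-c_0,0)$. Near this point $\partial_zh^c=(\delta_1c,2\delta_2z)$, so it is a regular point of $\partial_zh^c/|\partial_zh^c|$.

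For (b), write $h^{c_0}=(\psi(r)zc_0,\delta_2\chi_2z^2)$ with $\psi\ge0$. Adding a small multiple of $\chi_2$ to $\psi$, we arrange that $\psi>0$. Now replace $\psi$ by $((1-t)\psi^2+t)^{1/2}$. By \eqref{radial}, $\mathrm{Jac}$ is an affine function of $t$. It is positive at $t=0$ and equals $1+O(\delta_2^2)$ at $t=1$. Finally, let $\delta_2$ decrease to $0$.
\end{proof}

\section{A K\"ahler family}\label{kahler}
Choose a complex structure on $\Sigma$ for which $U$ is a round disk in a holomorphic chart. The Hodge decomposition of $H^1(\Sigma;\cc)$ induces a splitting $V\otimes\cc=V^{1,0}\oplus V^{0,1}$. It refers to cohomology classes, not to the pointwise type of forms. To $(h_x,h_y)\in V^2$ associate $\zeta=-h_y+ih_x$. Since $h_x\wedge h_y=\frac i2\zeta\wedge\bar\zeta$, we have
\begin{equation}\label{hodge}
\Lambda(h_x,h_y)=\|\zeta^{0,1}\|^2-\|\zeta^{1,0}\|^2
\end{equation}
in the Hodge norm. Thus $(h_x,h_y)\mapsto\zeta^{0,1}$ is a homotopy equivalence $\mathcal V\to V^{0,1}\setminus0$.

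For $\xi\in V^{0,1}$, let $J_\xi$ be the almost-complex structure on $X$ whose $(1,0)$-forms are spanned by $dz+\xi$ and the $(1,0)$-forms of $\Sigma$. It is integrable because $\xi$ is closed. It is invariant under translations of $T$, and it is the product structure on $T\times U$. Blowing up $(0,p_0)$, we obtain a family of complex structures $J_\xi$ on a fixed smooth manifold $\tilde X$.

In this section and the next, $A$ is the class of $\{0\}\times\Sigma$.

\begin{theorem}[see \cite{Nic,FM}]\label{t:kahler}
On a K\"ahler surface and for large $r$, the solutions for $(\frs,\eta^+)$ modulo gauge correspond bijectively to the effective divisors $C$ in the twisting class. The Zariski tangent space of the moduli space at $C$ is $H^0(C;\mathcal O_C(C))$.
\end{theorem}

The following computation is of the kind carried out in \cite{Kr} and \cite[\S\,6]{Sm1}.

\begin{lemma}\label{l:kahler}
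Choose K\"ahler forms on $(\tilde X,J_\xi)$ depending smoothly on $\xi$ in a closed ball about $0$. For large $r$, the family moduli space for $(\frs,\eta^+)$ is a single point. It lies over $\xi=0$ and is cut out transversally.
\end{lemma}
\begin{proof}
If $\vartheta$ is a holomorphic $1$-form on $\Sigma$, then $(dz+\xi)\wedge\vartheta$ is a holomorphic $2$-form for $J_\xi$, and
\begin{equation}\label{period}
\big[(dz+\xi)\wedge\vartheta\big]\cdot(A-e)=\int_\Sigma\xi\wedge\vartheta .
\end{equation}
The right-hand side vanishes for all $\vartheta$ only if $\xi=0$. So there are no divisors in the class $A-e$ when $\xi\neq0$.

When $\xi=0$, an effective divisor of class $A$ on $T\times\Sigma$ has zero intersection with every curve $\{z\}\times\Sigma$, and hence is one of these curves. So the only effective divisor of class $A-e$ is the proper transform $C$ of $\{0\}\times\Sigma$. As $C^2=-1$, we have $H^0(C;\mathcal O_C(C))=0$.

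By \eqref{index}, the parametrized problem has index zero. It remains to show that its linearization has trivial kernel modulo gauge. Write a configuration as $(\nabla,\phi,\psi)$. Here $\nabla$ is a unitary connection on the twisting line bundle, $\phi$ is a section of it, and $\psi$ is a $(0,2)$-form with values in it. Two of the equations read
\[
\bar\partial_\nabla\phi+\bar\partial_\nabla^*\psi=0,\qquad F_\nabla^{0,2}=\kappa\,\bar\phi\,\psi,
\]
with a constant $\kappa>0$. At our solution $\psi=0$, and $\phi$ vanishes exactly along $C$.

A vector in the kernel is tangent to a path $(\xi_t,\nabla_t,\phi_t,\psi_t)$ which solves the equations up to $O(t^2)$. Applying $\bar\partial_{\nabla_t}$ to the first equation and substituting the second gives
\[
\big(\bar\partial_{\nabla_t}\bar\partial_{\nabla_t}^*+\kappa|\phi_t|^2\big)\psi_t=O(t^2).
\]
At $t=0$ this operator is positive definite, so $\dot\psi=0$. Hence $F^{0,2}_{\nabla_t}=O(t^2)$, and \eqref{period} gives $\dot\xi=0$. The vector therefore lies in the Zariski tangent space of the moduli space of the central fiber, which is zero.
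\end{proof}

\section{Computation of $q$}\label{computation}
Fix $\rho$ with $\int\rho=0$ and an area form $\sigma$ of total area $1$. With $h^c$ as in Lemma \ref{l:sphere}, consider the sphere
\[
\ell^\eps=\{\Omega^\eps(h^c,\rho,\sigma)\}_{c\in S^n}.
\]
For $l\in\zz$, let $A_l$ be the class of the graph of a map $\Sigma\to T$ which pulls back $[dx]$ to $l[\gamma_3]$ and $[dy]$ to $0$. Thus $A_0=A$. If $(h,\rho',\sigma')$ is any datum and $h$ has linear part $x\beta'-y\alpha'$, then \eqref{coupling} gives
\begin{equation}\label{area}
\Omega^\eps(h,\rho',\sigma')\cdot A_l=\eps\,l\int_\Sigma\gamma_3\wedge\beta'+\eps^2\int_\Sigma\rho' .
\end{equation}
In particular, every $A_l$ has zero area for the forms of $\ell^\eps$.

\begin{lemma}\label{l:one}
$q_{A}(\ell^\eps)=\pm1$ for all small $\eps$.
\end{lemma}
\begin{proof}
Put $P=S^n\times T$, and write $w=(c,z_0)$ for its points. Consider blowups over $P$ of families of forms from $\calf$, centered at $(z_0,p_0)$ and satisfying $(+)$. Since $\calf$ is weakly contractible, such a family extends over $D\times T$ within $\calf$, uniquely up to homotopy. By \ref{N1}, the number $N(D\times T)$ is then an invariant of the blowup over $P$ under deformations of the same kind. By Lemma \ref{l:disk}, its value on a small blowup of $\ell^\eps$ is $\pm q_A(\ell^\eps)$. We will deform this blowup into a K\"ahler one.

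We first make some choices, none of which depends on $\eps$. Let $L^w$ be the affine map agreeing with $h^c$ to first order at $z_0$. Let $\Lambda_0>0$ be a lower bound for $\Lambda(L^w_x,L^w_y)$ over $P$. For small $\delta$, put
\[
h^w=h^c+\chi_1(|z-z_0|/\delta)\,(L^w-h^c),
\]
with the modification repeated periodically. Then $h^w-h^c$ has $C^1$-norm $O(\delta)$. Fix $\delta$ so small that the segment from $h^c$ to $h^w$ consists of symplectic immersions. The map $h^w$ equals $L^w$ on a disk of fixed radius about $z_0$.

Choose $b_1>0$ so large that $b_1+\Lambda(h_x,h_y)>0$ everywhere, for every $h$ on the segment from $h^w$ to $L^w$. Choose $\theta\in(0,1)$ with
\begin{equation}\label{theta}
(1-\theta)\,b_1<\theta\Lambda_0 .
\end{equation}
Finally, choose an area form $\sigma_1$ of total area $1$ which is a constant multiple of the Euclidean form on $U$ and has $\int_U\sigma_1>\theta$.

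Now deform the data in four stages.
\begin{enumerate}[leftmargin=1.2cm,label=(\roman*)]
\item Move $h^c$ linearly to $h^w$, and $\sigma$ to $\sigma_1$.
\item Increase $b=\int\rho$ from $0$ to $b_1$ by adding multiples of $\sigma_1$ to $\rho$.
\item Move $h^w$ linearly to $L^w$.
\item Scale the component $\zeta^{1,0}$ of the derivative of $L^w$ to zero.
\end{enumerate}
Condition \eqref{datum} holds throughout. Take $\eps$ small enough for Lemma \ref{l:adiabatic} to apply to this compact family.

During stage (i), the class $A$ has zero area, so any small blowup satisfies $(+)$. From the end of stage (i) onward, $h$ is affine on a disk $D'$ of fixed radius about $z_0$. By Lemma \ref{l:adiabatic}, $D'\times U$ is then a symplectic polydisk. The area of its first factor is independent of $\eps$, and the area of its second factor exceeds
\[
\lambda=\theta\,\eps^2\,m(z_0).
\]
For small $\eps$ it therefore contains the round ball of capacity $\lambda$ centered at $(z_0,p_0)$. At the end of stage (i) we enlarge the small ball to this one, and we use this ball in the remaining stages.

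In those stages $0\le b\le b_1$, and $\Lambda(h_x,h_y)(z_0)\ge\Lambda_0$; in stage (iv) this follows from \eqref{hodge}. Hence, by \eqref{area} and \eqref{theta},
\[
\tilde\omega\cdot(A-e)=\eps^2b-\lambda\le\eps^2\big((1-\theta)b-\theta\Lambda_0\big)<0 .
\]
So $(+)$ holds during the whole deformation.

At the end, the form over $w$ is
\begin{equation}\label{kform}
\tfrac i2(dz+\eps\xi)\wedge\overline{(dz+\eps\xi)}+\eps^2\big(b_1+\|\xi\|^2\big)\sigma_1,
\end{equation}
where $\xi=\xi(w)$ is the component $\zeta^{0,1}$ of the derivative of $h^c$ at $z_0$. By Lemma \ref{l:sphere}(a) and \eqref{hodge}, the map $\xi\colon P\to V^{0,1}\setminus0$ has degree $\pm1$. Extend it to a map $D\times T\to V^{0,1}$ transverse to $0$. Formula \eqref{kform}, together with the round balls of capacity $\theta\eps^2(b_1+\|\xi\|^2)$, extends our blowup over $D\times T$ within $\calf$.

The form \eqref{kform} is K\"ahler for $J_{\eps\xi}$, and the ball is embedded holomorphically and isometrically. So the blowup is K\"ahler as well \cite{MP}. After translating $z_0$ to $0$, this family is the pullback under $\eps\xi$ of a family as in Lemma \ref{l:kahler}. Using $\eta^+$ over all of $D\times T$, we find that $N(D\times T)$ is, up to an overall sign, the signed number of zeros of $\xi$. That number is $\pm1$.
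\end{proof}

\begin{lemma}\label{l:zero}
For all small $\eps$, we have $q_{A_l}(\ell^\eps)=0$ for every $l\neq0$.
\end{lemma}
\begin{proof}
Choose $t_1>0$ so that $h^c+tx\gamma_4$ is a symplectic immersion for all $c$ and all $|t|\le t_1$. Deform the sphere of data in three stages. First let $t$ go from $0$ to $-t_1\operatorname{sign}(l)$. Then increase $b=\int\rho$ to a large constant $b_2$. Finally, move $h^c$ linearly to $h^0$. For $b_2$ large, \eqref{datum} holds throughout.

By \eqref{area}, the area of $A_l$ is $\eps lt+\eps^2b$. This is non-positive in the first stage. Afterwards it is at most $-\eps t_1+\eps^2b_2$, which is negative for small $\eps$, independently of $l$. So $\ell^\eps$ is null-homotopic in $\cals_{A_l}$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{proof}
We now specify the choices made above. Write $\Sigma$ as the connected sum of a torus and a surface of genus $g-1$. Let $Z\subset\Sigma$ be the second summand, a compact surface with one boundary circle, and take $U\subset Z$.

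Let $u_0\colon\Sigma\to T$ be a smooth map which collapses $Z$ to a point, has zero derivative on $Z$, and is an orientation-preserving diffeomorphism from $\Sigma\setminus Z$ onto the complement of that point. Take $\gamma_1=u_0^*dx$ and $\gamma_2=u_0^*dy$, and complete them to a basis of a space $V$ as in \S\,\ref{immersions}. Let $u$ be the composition of $u_0$ with $(x,y)\mapsto(x,-\nu y)$. The forms in \eqref{flux} are then $\alpha=u^*dx$ and $\beta=u^*dy$. They vanish on $Z$, and $\alpha\wedge\beta<0$ on $\Sigma\setminus Z$.

\begin{lemma}\label{l:mu}
There is a $1$-form $\mu$ on $\Sigma$ such that $\sigma_0=d\mu-\alpha\wedge\beta$ is a positive area form and
\[
M:=\max_\Sigma\left(\left|\frac{\alpha\wedge\mu}{\sigma_0}\right|+\left|\frac{\beta\wedge\mu}{\sigma_0}\right|\right)\le\frac1{32}.
\]
\end{lemma}
\begin{proof}
Fix a metric on $\Sigma$, and identify $2$-forms with functions. Since $Z\ne\Sigma$, there is a $1$-form $\mu_1$ with $d\mu_1>0$ on $Z$. Take $\mu=\delta\mu_1$. There is a constant $C>0$ such that, for all small $\delta$,
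\[
\sigma_0\ge C^{-1}\big(\delta+|\alpha\wedge\beta|\big).
\]
This holds near $Z$ because $d\mu_1>0$ there, and away from $Z$ because $-\alpha\wedge\beta$ is bounded below there. Hence
\[
M\le C'\max_\Sigma\frac{\delta\,|du|}{\delta+|\alpha\wedge\beta|}.
\]
Given $\epsilon>0$, the fraction is at most $\epsilon$ wherever $|du|\le\epsilon$. The set where $|du|\ge\epsilon$ is compact and disjoint from $Z$, so on it the fraction is $O(\delta)$. Thus $M\to0$ as $\delta\to0$.
\end{proof}

Note that $\int\sigma_0=\nu$. For $s>0$, put
\[
\omega^s=\Omega(sh^0,s^2d\mu)=(dx+s\alpha)\wedge(dy+s\beta)+s^2\sigma_0 .
\]
By \eqref{coupling}, $\omega^s\cdot A_l=0$ for all $s$ and $l$. The diffeomorphism $\Psi(z,p)=(z+u(p),p)$ satisfies
\begin{equation}\label{gauge}
\Psi^*(dx\wedge dy+\sigma_0)=\omega^1 .
\end{equation}
So $\omega^1$ is a product form of ratio $\nu$, written in other coordinates.

Take $\rho=d\mu$ and $\sigma=\sigma_0/\nu$ in \S\,\ref{computation}, and fix $\eps<1$ small enough for Lemmas \ref{l:one} and \ref{l:zero}. Wherever $h=h^0$ we have $m\sigma-\rho+h_x\wedge h_y=0$, and so $k=0$. Hence the forms of $\ell^\eps$ differ from $\omega^\eps$ by differentials of $1$-forms supported in $\{|z|\le1/4\}$. The same is true along the path of Lemma \ref{l:sphere}(b), which joins $\ell^\eps$ to $\omega^\eps$ if $\eps$ is small.

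Thus $\ell^\eps$ is a sphere in $S_{\omega^\eps}$. We need a sphere in $S_{\omega^1}$.

\begin{lemma}\label{l:liouville}
The sphere $\ell^\eps$ is homotopic to a sphere $\ell$ in $S_{\omega^1}$, through symplectic forms each of which is cohomologous to some $\omega^s$.
\end{lemma}
\begin{proof}
Let $W=\rr^2\times\Sigma$, and let $W(L)=\{|z|\le L\}\subset W$. The lift $\hat\omega$ of $\omega^1$ to $W$ is exact, with primitive
\[
\tfrac12(x\,dy-y\,dx)+x\beta-y\alpha+\mu
=\tfrac12\big(x(dy+\beta)-y(dx+\alpha)\big)+\tfrac12(x\beta-y\alpha)+\mu .
\]
Let $Y$ be the corresponding Liouville field, and let $Y'$ be its component along $\Sigma$. Then
\[
(dx+\alpha)(Y)=\frac x2,\qquad(dy+\beta)(Y)=\frac y2,\qquad\iota_{Y'}\sigma_0=\tfrac12(x\beta-y\alpha)+\mu .
\]
This field grows at most linearly in $z$, so it has a complete flow $\Theta_t$. For any $1$-form $\gamma$ on $\Sigma$ we have $\gamma(Y')\sigma_0=\gamma\wedge\iota_{Y'}\sigma_0$. With $r=|z|$, this gives
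\[
Y\Big(\frac{r^2}2\Big)=\frac{r^2}2-(x\alpha+y\beta)(Y')
=\frac{r^2}2\Big(1-\frac{\alpha\wedge\beta}{\sigma_0}\Big)-\frac{(x\alpha+y\beta)\wedge\mu}{\sigma_0}
\ge\frac{r^2}2-Mr .
\]
So $Y(r)\ge r/4$ for $r\ge1/8$. Therefore, for every $L\ge1/4$, the backward flow maps $W(L)$ into itself, and eventually into $W(1/4)$.

Let $\Pi_s(z,p)=(sz,p)$. The pullback under $\Pi_s$ of the lift of $\omega^s$ is $s^2\hat\omega$. Suppose that $\tau$ is a symplectic form on $W$ which differs from $\hat\omega$ by the differential of a $1$-form supported in $W(1/(4s))$. Define $I_s(\tau)$ to be the form on $X$ equal to $s^2(\Pi_s)_*\tau$ for $|z|\le1/4$ and to $\omega^s$ elsewhere. It is symplectic and cohomologous to $\omega^s$.

We have $\ell^\eps=\{I_\eps(\tau_c)\}$ for a sphere $\{\tau_c\}$ of such forms. The forms
\[
\tau_{c,t}=e^{-t}(\Theta_{-t})_*\tau_c,\qquad t\ge0,
\]
are symplectic, and they differ from $\hat\omega$ by differentials of $1$-forms supported in $\Theta_{-t}(W(1/(4\eps)))$. This set lies in $W(1/(4\eps))$ for all $t\ge0$, and in $W(1/4)$ for some $t=t_2$.

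The required homotopy is $I_\eps(\tau_{c,t})$ for $0\le t\le t_2$, followed by $I_s(\tau_{c,t_2})$ for $\eps\le s\le1$. Applying the same construction to the path from $\ell^\eps$ to $\omega^\eps$, we see that the final sphere is joined to $\omega^1$ through cohomologous symplectic forms.
\end{proof}

This homotopy stays in $\cals_{A_l}$ for every $l$. So Lemmas \ref{l:one} and \ref{l:zero} give
\begin{equation}\label{delta}
q_{A_0}(\ell)=\pm1,\qquad q_{A_l}(\ell)=0\quad\text{for }l\neq0 .
\end{equation}

Consider the symplectic automorphism of $H^1(\Sigma;\zz)$ which sends $\gamma_1$ to $\gamma_1+\gamma_3$, sends $\gamma_4$ to $\gamma_4-\gamma_2$, and fixes the other basis elements. It equals $f^*$ for a diffeomorphism $f$ of $\Sigma$, and by Moser's theorem we may assume that $f$ preserves $\sigma_0$. Put
\[
\Phi=\Psi^{-1}\circ(\mathrm{id}\times f)\circ\Psi .
\]
This diffeomorphism preserves both $\omega^1$ and $\sigma_0$. The preimage of $\{0\}\times\Sigma$ under $\Phi^l$ is the graph of $u\circ f^l-u$, which has class $A_l$. By \eqref{natural} and \eqref{delta}, the spheres $\ell_j=(\Phi^j)^*\ell$, $j\in\zz$, satisfy
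\begin{equation}\label{matrix}
q_{A_l}(\ell_j)=\begin{cases}\pm1&\text{if }l=j,\\0&\text{if }l\neq j.\end{cases}
\end{equation}

Choose $t_0\in(0,1)$ so that the forms of $\ell$, and those on a path joining $\ell$ to $\omega^1$ in $S_{\omega^1}$, stay symplectic when $t\sigma_0/\nu$ is subtracted, for all $0\le t<t_0$. Since $\Phi$ preserves $\sigma_0$, the same $t_0$ works for every $\ell_j$. Put
\[
\omega=\omega^1-t\sigma_0/\nu .
\]
By \eqref{gauge} and Moser's theorem, every product form of ratio $\nu-t$ is symplectomorphic to a multiple of $\omega$. We have $\omega\cdot A_l=-t\le0$ for all $l$. Subtracting $t\sigma_0/\nu$ therefore moves each $\ell_j$ into $S_\omega$ by a homotopy in every $\cals_{A_l}$, and \eqref{matrix} continues to hold.

By Lemma \ref{l:diff}, we obtain a homomorphism
\[
q=(q_{A_l})_{l\in\zz}\colon K_{2g-4}(X,\omega)\to\prod_{l\in\zz}\zz ,
\]
and by \eqref{matrix} its image contains $\bigoplus_{l\in\zz}\zz$. The image is countable, since $S_\omega$ is an open subset of a separable Fr\'echet affine space. Every countable subgroup of $\prod_l\zz$ is free \cite{Sp}. So the image of $q$ is free abelian of infinite rank. This proves Theorem \ref{t:B}, and with it Theorem \ref{t:A}. \qed

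\end{document}
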